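# Optimal Information Gathering in Ad-Hoc Radio Trees without Aggregation or Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Each node of an unknown $n$-node radio tree, with edges directed towards the root, holds a rumor that must be delivered to the root. A message may carry only one rumor, and there is no collision detection or acknowledgement. Chrobak, Costello, Gąsieniec and Kowalski solved this problem deterministically in time $O(n\log n)$, and Chrobak and Costello improved the bound to $O(n\log\log n)$. We give an explicit deterministic protocol with running time $O(n)$, which is optimal. We also show that, for every range of labels, gathering on arbitrary trees is within a constant factor of gathering on a star.

## 1. Introduction

### Model

We use the bounded-message model of [1, 2]. The network is a rooted tree with at most $n$ nodes, which have distinct labels from $[n]=\{0,\dots,n-1\}$. Initially a node knows only $n$, its label and its rumor.

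Time is synchronous, and in each step a node either transmits or listens. A message reaches the sender's parent exactly when the parent listens and no sibling of the sender transmits. A collision is indistinguishable from silence. Senders receive no feedback.

A message contains at most one rumor and $O(\log n)$ further bits. Rumors are atomic: they cannot be split, combined or coded. We tag each rumor with the label of the node where it originates.

### Previous results

Chrobak, Costello, Gąsieniec and Kowalski [1] introduced the problem. The known deterministic bounds are as follows.

| Model | Time | Source |
|---|---|---|
| Unbounded messages | $O(n)$ | [1] |
| One rumor per message, with acknowledgements | $O(n)$ | Chrobak and Costello [2] |
| One rumor per message, no feedback | $O(n\log n)$ | [1] |
| One rumor per message, no feedback | $O(n\log\log n)$ | [2] |

The last bound is listed as the best known in [3], and we know of no later improvement. The lower bound is $n-1$, since the root receives at most one rumor per step.

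### New results

**Theorem 1.** There is a deterministic protocol that gathers all rumors at the root of any tree in $O(n)$ steps. It uses one rumor per message and needs neither collision detection nor acknowledgements. The protocol is explicit: each node computes its actions in time polynomial in $n$.

Thus the complexity of the problem is $\Theta(n)$, and Theorem 1 implies every bound in the table. The constant factor is large, and we make no attempt to optimize it.

For larger label ranges, recall that a *strong $(k,N)$-selector* is a sequence of subsets of $[N]$ with the following property. For each $X\subseteq[N]$ with $|X|\le k$ and each $u\in X$, some set in the sequence intersects $X$ exactly in $\{u\}$. Let $S(k,N)$ be the minimum length of such a sequence.

**Theorem 2.** Let $3\le n\le N$ be known to the nodes. Suppose that the $n$ nodes have labels from $[N]$, that the root knows it is the root, and that a message holds one rumor and $O(\log N)$ bits. Then the optimal deterministic gathering time on trees is $\Theta(S(n-1,N))$. In particular, it is $\Theta(N)$ for $N\le n^2$, and it is always $O(n^2\log N)$.

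For arbitrary $N$, the bound stated in [1] is $O(n^2\log n\log N)$.

### Outline

One round-robin cycle of $n$ steps moves every rumor up one edge. It also tells the highest node holding a rumor that it is the highest. We can afford only constantly many such cycles. Between them we use fast procedures that are allowed to leave some rumors behind.

The *backlog* $b(v)$ is the number of rumors from the subtree of $v$ that $v$ does not yet hold. For a node whose subtree has about $n/k$ nodes, the four stages of the protocol achieve the following.

- **Stage A** clears all subtrees of size below roughly $n^{6/7}$, using strong selectors.
- **Stage B** reduces the backlog to $O(n/k^7)$, for all $k$ simultaneously.
- **Stage C** reduces it to $O(n/(k^6\log^2 n))$.
- **Stage D** clears the rest using strong selectors, whose logarithmic overhead is now affordable.

Stage A and the routines of Section 3 adapt ideas from [1, 2]. The new ingredients are Stages B and C. Stage C rests on Lemma 2, which lets $k\le\sqrt{\log n}$ unknown senders deliver almost all their messages at a cost of $O(k^2)$ steps per message of each sender, with no $\log n$ factor. The proof of Theorem 1 is self-contained apart from Bertrand's postulate.

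Logarithms are to base 2. In Theorem 1, $n$ is only an upper bound on the number of nodes and on the labels. Until Section 5 we may therefore assume that
$$n=2^L,\qquad L\text{ is a sufficiently large multiple of }16.$$

## 2. Sending batches of messages to one receiver

A **$(k,M,E)$-scheme** of length $T$ assigns to every label, in each of $T$ slots, either silence or an index in $[M]$. It must satisfy the following condition.

> For every set $X$ of at most $k$ labels and every $u\in X$, all but at most $E$ indices $i\in[M]$ have a slot in which $u$ is assigned $i$ and the other members of $X$ are silent.

A node *runs* the scheme on a list of at most $M$ messages by sending its $i$-th message in the slots where it is assigned $i$. If it has no $i$-th message, it stays silent in those slots. Suppose at most $k$ children of a listening node run the scheme and its other children are silent. Then each of the running children delivers all but at most $E$ of its messages.

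For a label $u$ with binary digits $u_0,\dots,u_{L-1}$, let $g_u(X)=\sum_i u_iX^i$. Over any prime field, the polynomials of two distinct labels agree at fewer than $L$ points.

The first lemma is the Kautz–Singleton construction [4].

**Lemma 1.** For all integers $k\ge1$ and $M\ge0$ there is an explicit $(k,M,0)$-scheme of length at most $4k^2L^2M$.

*Proof.* Take a prime $Q\in[kL,2kL]$. For one message, use $Q^2$ slots indexed by $\mathbb F_Q^2$, and let $u$ transmit in the $Q$ slots $(x,g_u(x))$. The other senders together occupy fewer than $kL\le Q$ of these slots. Repeat this for each of the $M$ indices. ∎

For small $k$, we can remove the factor $L^2$ by accepting a small loss.

**Lemma 2.** For all integers $1\le k\le\sqrt L$ and $M\ge\sqrt n$ there is an explicit $(k,M,2M/L^2)$-scheme of length at most $16k^2M$.

*Proof.* Let $d=\lceil 2L^{3/4}\rceil$. Since $L$ is large, $d\le L$.

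*Step 1: a grid schedule.* Suppose each sender has a color in $[d]$ and has $k^{d-1}$ messages, indexed by $[k]^{d-1}$. Use $k^{d+1}$ slots, indexed by pairs $(x,c)\in[k]^d\times[k]$. A sender of color $a$ transmits in slot $(x,c)$ if and only if $x_a=c$. It then sends the message whose index is $x$ with coordinate $a$ deleted.

A fixed message of this sender is sent in exactly $k$ slots, one for each $c\in[k]$. Across these slots, every coordinate $x_{a'}$ with $a'\ne a$ is constant. Hence a sender of color $a'\ne a$ transmits in exactly one of them, the one with $c=x_{a'}$.

There are at most $k-1$ other senders. So a sender that shares its color with no other sender delivers all its messages.

*Step 2: colorings.* We use Carter–Wegman hashing [5]. Take a prime $Q\in[L^2,2L^2]$ and let $H=\mathbb F_Q\times\mathbb F_Q^*\times\mathbb F_Q$. For $\omega=(\xi,\lambda,\nu)\in H$, define
$$\chi_\omega(u)=\big((\lambda g_u(\xi)+\nu)\bmod Q\big)\bmod d .$$

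Fix labels $u\ne w$ and choose $\omega$ uniformly. The probability that $g_u(\xi)=g_w(\xi)$ is at most $1/L$. For any other $\xi$, the two values modulo $Q$ form a uniform pair of distinct field elements. Given the first value, at most $\lceil Q/d\rceil-1\le(Q-1)/d$ choices of the second are congruent to it modulo $d$. Therefore
$$\Pr[\chi_\omega(u)=\chi_\omega(w)]\le 1/L+1/d\le 2/d .$$
Among at most $k$ senders, a given sender thus shares its color for at most a fraction $2k/d\le L^{-1/4}$ of all $\omega\in H$.

*Step 3: blocks.* A block consists of $W=|H|^8k^{d-1}$ messages per sender, indexed by $H^8\times[k]^{d-1}$. For every tuple $(\omega_1,\dots,\omega_8)\in H^8$, run the grid schedule eight times on the $k^{d-1}$ messages belonging to that tuple. The $i$-th run uses the coloring $\chi_{\omega_i}$. A block takes $8k^2W$ slots.

A sender can lose a message only if it shares its color in all eight runs. This happens for at most a fraction $(L^{-1/4})^8=L^{-2}$ of the tuples. So it loses at most $W/L^2$ messages per block.

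Finally,
$$W\le(8L^6)^8L^{d/2}=2^{O(L^{3/4}\log L)}\le\sqrt n\le M .$$
Use $\lceil M/W\rceil$ blocks, replacing surplus indices by silence. Since $W\lceil M/W\rceil\le2M$, both claimed bounds follow. ∎

The scheme is deterministic, because it enumerates all hash functions. For $k=2$, the grid schedule is essentially the decomposition of a hypercube into induced matchings. The use of induced matchings to schedule shared channels goes back to Birk, Linial and Meshulam [6].

## 3. Basic routines on the tree

### 3.1 Levels and chains

Let $T_v$ be the subtree rooted at $v$, and let $s(v)=|T_v|$. The **level** of $v$ is $\lfloor\log s(v)\rfloor\in\{0,\dots,L\}$. Put
$$k_j=n/2^j,\qquad\text{so that}\qquad\sum_{j=0}^L 1/k_j<2 .$$

Levels do not decrease towards the root, and a node has at most one child of its own level. Thus the level-$j$ nodes form disjoint maximal paths, which we call **chains**. Each chain runs from its *bottom* to its *top*, and $h(v)$ denotes the distance of $v$ from the bottom of its chain. A node cannot tell whether it is a top, and the protocol never uses this information.

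The bottoms of distinct level-$j$ chains have disjoint subtrees, each of size at least $2^j$. If a chain meets $T_v$, its bottom lies in $T_v$. Hence
$$\text{at most } s(v)/2^j\le k_j\text{ chains of level }j\text{ meet }T_v. \tag{1}$$
In particular, every node has at most $k_j$ children of level $j$.

### 3.2 Computing values bottom-up

The next lemma is essentially the unbounded-message protocol of [1], which is used in the same way in [1, 2]. We include a short proof.

**Lemma 3.** Suppose each node's *value* has $O(\log n)$ bits and is determined by its local data and its children's values. Then all nodes can compute their values in $O(n)$ steps.

*Proof.* First, in $n$ steps, each node announces its label in the step with that number. Every node now knows its children.

Let $\kappa=n^{1/4}$. Lemma 1 gives a $(\kappa,1,0)$-scheme of length $m=O(\sqrt nL^2)$. Divide the remaining time into rounds $0,1,2,\dots$ of three steps each. Let $a(v)$ be the first round at whose start $v$ knows the values of all its children. Node $v$ transmits its label and value at the following times, and otherwise listens:

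- in the first step of round $a(v)$;
- in the second step of each round $t\in[a(v),a(v)+m)$ for which it is not silent in slot $t\bmod m$ of the scheme;
- in the third step of each round $t\ge a(v)$ congruent to its label modulo $n$.

We prove by induction that
$$a(v)\le F(v):=s(v)+m\log s(v)+(n+m)\log_\kappa s(v).$$
Leaves have $a(v)=0$. For any other $v$, let $u$ be the child whose value $v$ learns last. Node $v$ listens in every step until it learns this value. There are three cases.

1. No other child $w$ has $a(w)=a(u)$. Then the first transmission of $u$ succeeds, so $a(v)\le a(u)+1\le F(v)$.

2. At least $\kappa$ children $w$ have $a(w)>a(u)-m$. One of them has $s(w)\le s(v)/\kappa$. The third steps give $a(v)\le a(u)+n\le a(w)+m+n\le F(v)$.

3. Neither of the above holds. Fewer than $\kappa$ children use second steps during rounds $[a(u),a(u)+m)$, so $a(v)\le a(u)+m$. At least two children $w$ have $a(w)=a(u)$, and one of them has $s(w)\le s(v)/2$. Thus $a(v)\le F(w)+m\le F(v)$.

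Finally, $F(v)\le n+mL+4(n+m)=O(n)$, and all nodes stop after this many rounds. ∎

The protocol begins by applying Lemma 3, so that each $v$ learns $s(v)$, $h(v)$ and the label of the bottom of its chain.

### 3.3 Lifts and epochs

Nodes keep every rumor they receive. The holders of a rumor therefore form a path going up from its origin. The highest holder is the rumor's **front**.

A **lift** is the rumor-indexed round robin of [1]. It takes $n$ steps. In step $i$, every holder of the rumor tagged $i$ transmits it, and all other nodes listen. If the front is not the root, its parent listens and has exactly one transmitting child. So a lift moves every non-root front up by exactly one edge.

The rest of the protocol is divided into **epochs**, each of which begins with a lift. A rumor is **fresh at $v$** if $v$ first received it during the current epoch. We will use two facts.

- Right after the lift, each rumor is fresh at no node other than its front. From then until the end of the epoch, every rumor not yet at the root is fresh at its front.
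- The number of rumors fresh at $v$ is at most the value of $b(v)$ at the start of the epoch.

### 3.4 Sweeps

A **sweep** directly follows a lift. It is specified by schemes $\Sigma_0,\dots,\Sigma_J$, and consists of windows $j=0,\dots,J$ in this order. Only level-$j$ nodes transmit in window $j$, which has two parts.

1. *Pipelining.* There are $2^{j+2}$ rounds, each consisting of steps 0 and 1. At the start of a round, each level-$j$ node $v$ picks a fresh rumor that it has not yet sent in this window, if it has one. It sends that rumor in step $h(v)\bmod 2$.

2. *Exit.* Each level-$j$ node runs $\Sigma_j$ on the list of rumors that are fresh at it when this part begins.

We always choose $\Sigma_j$ with enough indices for these lists. Writing $|\Sigma_j|$ for its length, the sweep takes $O(n)+\sum_j|\Sigma_j|$ steps.

A rumor is **lost at level $j\le J$** if, at the end of the sweep, its front is a non-root node of level $j$.

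**Lemma 4.** The front of a rumor lost at level $j$ is the top of a chain. If $\Sigma_j$ is a $(k,M,E)$-scheme and the parent of a level-$j$ top $u$ has at most $k$ children of level $j$, then at most $E$ lost rumors have front $u$.

*Proof.* Consider a level-$j$ chain $u_0,\dots,u_e$, listed from the bottom, and a rumor $z$ whose final front is a non-root node of this chain. Lower-level nodes do not transmit after window $j-1$. So at the start of window $j$, the front of $z$ is already on the chain, and $z$ is fresh there.

At that time each rumor is fresh at no more than one node of the chain, since the chain's nodes have not transmitted since the lift. During pipelining, every transmission by $u_i$ with $i<e$ succeeds: its parent uses the other step of the round, and its siblings have lower levels. The rumor it sends is new to $u_{i+1}$.

Imagine that pipelining continues indefinitely. If $u_i$ sends in round $t$ and $i<e$, then $u_{i+1}$ sends something in round $t+1$. Consequently $u_{e-1}$ sends in round $t-i+e-1$.

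Now follow $z$. Whenever it waits at $u_i$, $i<e$, in round $t$, that node sends another rumor. Each wait increases $t-i$ by one, and each move leaves $t-i$ unchanged. Distinct waits therefore give distinct rounds in which $u_{e-1}$ sends. There are at most $s(u_e)<2^{j+1}$ such rounds. Also, $z$ needs at most $e<2^{j+1}$ moves. Hence it reaches the top $u_e$ within $2^{j+2}$ rounds, and it is on the top's list in the exit part.

The parent of $u_e$ has a higher level, so it listens throughout the window, and only its level-$j$ children transmit. The second assertion now follows from the definition of a scheme. ∎

## 4. Proof of Theorem 1

Fix a prime $q$ with $n^{1/7}\le q\le2n^{1/7}$, and let $B=q^6$. Since $n$ is large, $q>16$ and $B<n$. Level $j$, together with its nodes and chains, is **light** if $2^j<B$ and **heavy** otherwise.

The protocol has 19 epochs, whose lengths depend only on $n$.

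### Stage A: clearing the light nodes (epochs 1–16)

Let $k=n^{1/16}$. Each of these epochs consists of a lift and a sweep over the light levels. For $\Sigma_j$ we take the $(k,2^{j+1},0)$-scheme of Lemma 1. This has enough indices, because a level-$j$ subtree has fewer than $2^{j+1}$ rumors. The total length of the schemes is
$$O(Bk^2L^2)=O(n^{6/7+1/8}L^2)=O(n).$$

**Lemma 5.** After the lift of epoch 17, the front of every rumor is heavy or is the root.

*Proof.* Suppose the front of some rumor is still a light non-root node. Then the rumor was lost in each of the 16 sweeps.

If it is lost at level $j$, Lemma 4 shows that the parent of its front has more than $k$ children of level $j$. That parent has level at least $j+L/16$, and the next lift moves the front there. After 16 such increases the front has level at least $L$. But level $L$ is heavy, a contradiction. ∎

### Stage B: reducing all backlogs at once (epoch 17)

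This stage uses fire-and-forward transmission, as introduced in [1]. The firing patterns are graphs of polynomials that have few coincidences under every shift. Related patterns appear in the dispersers of [1] and in protocol sequences for the collision channel [7].

Right after the lift of epoch 17, call a rumor **active** if it is fresh at a heavy node. That node is its **source**, and it remains the source throughout the stage. By Lemma 5, every rumor not yet at the root is active.

**Bundles.** In each heavy chain, number the active rumors with sources on that chain $0,1,2,\dots$, from the bottom upwards. To do this, a node needs only the number of such rumors below it on the chain. One application of Lemma 3 provides this number.

Split the numbering into consecutive **bundles** of $B$ rumors, the last of which may be smaller. A bundle is named by the label of its chain's bottom and its serial number in the chain. A rumor's position within its bundle lies in $[q^6]$. Its six base-$q$ digits $(x_1,\dots,x_6)$ form the rumor's **address**. Each source knows the bundle names and addresses of its active rumors.

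Let $\mu(v)$ be the number of bundles that contain a rumor whose source is in $T_v$. There are at most $s(v)$ such rumors, and in each chain they form an initial segment of the numbering. By (1),
$$\mu(v)\le\frac{s(v)}B+\sum_{j:\,2^j\ge B}\frac{s(v)}{2^j}\le\frac{3s(v)}B. \tag{2}$$

**Polynomials.** There are at most $n^2\le q^{14}$ possible bundle names. Using base-$q$ encoding, assign to each name $\beta$ a distinct polynomial
$$f_\beta(X)=X^{16}+a_{14}X^{14}+\dots+a_1X\in\mathbb F_q[X].$$
For $\beta\ne\gamma$ and any $\alpha,\eta\in\mathbb F_q$,
$$f_\gamma(X+\alpha)-f_\beta(X)-\eta\quad\text{is nonzero and has degree at most }15. \tag{3}$$
Indeed, if $\alpha\ne0$, the coefficient of $X^{15}$ is $16\alpha\ne0$. If $\alpha=0$, one of the coefficients of $X,\dots,X^{14}$ is nonzero. Below we identify $\mathbb F_q$ with $[q]$.

**Passes.** There are six passes $c=1,\dots,6$, each of $2q^7+n=O(n)$ steps numbered from 0. For an active rumor $z$ in bundle $\beta$ with address $(x_1,\dots,x_6)$, define the integer
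$$\tau_c(z)=2\big(q^2y+qx_c+f_\beta(x_c)\big),$$
where $y\in[q^5]$ encodes the five digits other than $x_c$. For fixed $c$, these numbers are even, smaller than $2q^7$, and distinct within a bundle.

In pass $c$, rumor $z$ is *due* at its source $u$ in step $\tau_c(z)+h(u)$. Any rumor that a node receives in a step is due at that node in the next step, whether or not the node held it before. A node with due rumors transmits the one with the smallest tag and skips the others. A node with no due rumor listens.

**Lemma 6.** Let $A=30^6\cdot6^7$. After the six passes, every node $v$ of level $j$ has
$$b(v)\le An/k_j^7 .$$

*Proof.* Fix $v$, and call an active rumor *relevant* if its source is in $T_v$. Every rumor from $T_v$ that $v$ lacks before the passes is relevant.

*Keys.* Let $D_\beta$ be the depth (distance to the root) of the bottom of the chain of bundle $\beta$. In pass $c$, define the *key* of $z\in\beta$ as
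$$K(z)=\tau_c(z)+D_\beta .$$
The source $u$ of $z$ has depth $D_\beta-h(u)$, and a forwarded rumor moves one edge per step. Thus $z$ can be due at a node $w$ only in step $K(z)-\operatorname{depth}(w)$, which is before the end of the pass.

Suppose $z$ is due at a node $w\in T_v\setminus\{v\}$. Any other rumor due in the same step at $w$, or at a sibling of $w$, has key $K(z)$. Any rumor due in that step at the parent of $w$ has key $K(z)-1$. All such rumors are relevant. If there are none, then $w$ sends $z$, its siblings are silent and its parent listens. This proves:

> (∗) If $z$ is relevant and no other relevant rumor has key $K(z)$ or $K(z)-1$, then $v$ holds $z$ after the pass.

*Conflicts between two bundles.* Keys within a bundle are distinct and have the same parity, so rumors of one bundle never conflict in this way. Consider $z\in\beta$ and $z'\in\gamma\ne\beta$ with $K(z')\in\{K(z),K(z)-1\}$. Then
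$$\tau_c(z')-\tau_c(z)\in\{D_\beta-D_\gamma,\ D_\beta-D_\gamma-1\}.$$
Exactly one of the two numbers on the right is even. Call it $2\Delta$, and write $\Delta=\alpha q+\eta$ with integers $\alpha$ and $0\le\eta<q$. These integers depend only on $\beta$ and $\gamma$.

Let $x$ and $x'$ be the $c$-th address digits of $z$ and $z'$. Then
$$qx'+f_\gamma(x')\equiv qx+f_\beta(x)+\alpha q+\eta\pmod{q^2}.$$
Comparing base-$q$ digits gives, for some carry $\varepsilon\in\{0,1\}$,
$$f_\gamma(x')\equiv f_\beta(x)+\eta\pmod q,\qquad x'\equiv x+\alpha+\varepsilon\pmod q .$$
So $x$ is a root of one of the two polynomials $f_\gamma(X+\alpha+\varepsilon)-f_\beta(X)-\eta$. By (3), $x$ lies in a set $R_{\beta,\gamma}$ of at most 30 elements that depends only on the two bundles.

*Counting.* Let $R_\beta$ be the union of the sets $R_{\beta,\gamma}$ over all bundles $\gamma\ne\beta$ that contain a relevant rumor. Then $|R_\beta|\le30\mu(v)$.

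By (∗), if $v$ still lacks a relevant rumor of $\beta$ after all six passes, then all six digits of its address lie in $R_\beta$. There are at most $(30\mu(v))^6$ such addresses. Sum over the $\mu(v)$ bundles, and use (2), $B^7=q^{42}\ge n^6$ and $s(v)<2n/k_j$:
$$b(v)\le30^6\mu(v)^7\le30^6\,3^7\,\frac{s(v)^7}{n^6}\le\frac{An}{k_j^7}. \qquad∎$$

### Stage C: gaining a factor $\log^2n$ (epoch 18)

Let $M_j=\lfloor An/k_j^7\rfloor$. Perform a lift and a sweep over all levels, with the following schemes.

- If $k_j>\sqrt L$, use the $(k_j,M_j,0)$-scheme of Lemma 1. Since $L^2<k_j^4$, its length is at most $4k_j^2L^2M_j\le4An/k_j$.
- If $k_j\le\sqrt L$, use the $(k_j,M_j,2M_j/L^2)$-scheme of Lemma 2. The lemma applies because $M_j\ge\lfloor n/L^{7/2}\rfloor\ge\sqrt n$. The length is at most $16An/k_j^5$.

By Lemma 6 these schemes have enough indices. Their lengths sum to $O(n)$.

**Lemma 7.** After epoch 18, every node $v$ of level $j$ has $b(v)\le An/(k_j^6L^2)$.

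*Proof.* By (1), there are at most $k_i$ chains of level $i$, and no node has more than $k_i$ children of level $i$. By Lemma 4, the number of rumors lost at level $i$ in the whole tree is therefore at most
$$k_i\cdot\frac{2M_i}{L^2}\le\frac{2An}{k_i^6L^2}.$$

If $v$ lacks a rumor from $T_v$, the front of that rumor is a proper descendant of $v$. By Lemma 4 the front is the top of a chain, so its level is less than $j$. Since $k_i=2^{j-i}k_j$,
$$b(v)\le\sum_{i<j}\frac{2An}{k_i^6L^2}\le\frac2{63}\cdot\frac{An}{k_j^6L^2}. \qquad∎$$

### Stage D: finishing (epoch 19)

Let $M'_j=\lfloor An/(k_j^6L^2)\rfloor$. Perform a lift and a sweep over all levels, using the $(k_j,M'_j,0)$-schemes of Lemma 1. By Lemma 7 they have enough indices. Their total length is at most
$$\sum_{j=0}^L4k_j^2L^2M'_j\le\sum_{j=0}^L\frac{4An}{k_j^4}=O(n).$$
No node has more than $k_j$ children of level $j$. By Lemma 4, no rumor is lost at any level, so the root holds every rumor.

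The initial computation and each of the 19 epochs take $O(n)$ steps. Every message is either one tagged rumor or $O(\log n)$ control bits. All schedules are given by the formulas above and are computable in time polynomial in $n$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use two known bounds, valid for $2\le k\le N$:
$$S(k,N)=O(k^2\log N),\qquad S(k,N)=\Omega\!\left(\min\Big\{N,\ \frac{k^2\log N}{\log k}\Big\}\right). \tag{4}$$
For the upper bound see [8, 9], and for the lower bound see [9]. The sequence of singletons also gives $S(k,N)\le N$. Write $S=S(n-1,N)$.

**Lower bound.** Fix the rumor associated with each label. The leaves of a star receive nothing, so their transmission times depend only on their labels. Any $n-1$ labels can be the labels of the leaves, and each leaf must at some time be the only leaf transmitting. For each step, take the set of labels that would transmit in it as leaves. These sets form a strong $(n-1,N)$-selector, so at least $S$ steps are needed.

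**Upper bound.** If the minimum in (4) for $k=n-1$ equals $N$, apply Theorem 1 with $N$ in place of $n$. This takes $O(N)=O(S)$ steps.

Otherwise $S=\Omega(n^2\log N/\log n)$. Let the root always listen, and fix a strong $(n-1,N)$-selector $G_1,\dots,G_S$. It isolates each non-root label from all the other non-root labels, so it can replace round robin as follows.

*Bottom-up computation.* Let $\kappa$ be the least power of two that is at least $n^{1/4}$. By (4), there is a strong $(\kappa,N)$-selector of length $m=O(\sqrt n\log N)$. In Lemma 3, use it for the second steps. Use $G_1,\dots,G_S$ to discover children, and cyclically for the third steps. The same proof, with $S+m$ in place of $n+m$, gives time $O(n+m\log n+S+m)=O(S)$.

*Lifts.* In step $t$, each non-root node sends a rumor whose tag is in $G_t$ and which it held at the start of the lift, if it has one. In a step that isolates the tag of a rumor, exactly the non-root nodes that held this rumor transmit. So every non-root front moves up by exactly one edge, as before.

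*Sweeps.* Sweep over all levels $0,\dots,\lfloor\log n\rfloor$. At level $j$, use the $(\kappa,2^{j+1},0)$-scheme obtained by repeating the $(\kappa,N)$-selector. A sweep takes $O(nm)=O(n^{3/2}\log N)=O(S)$ steps.

After the bottom-up computation, run five epochs, each a lift followed by a sweep, and then one more lift. As in Lemma 5, a rumor that is not at the root by then was lost in all five sweeps. Each loss and the following lift raise the level of its front by at least $\log\kappa\ge\frac14\log n$. The level would then exceed $\log n$, which is impossible.

Hence gathering takes $O(S)$ steps. The two particular bounds in the theorem follow from (4) and $S\le N$. ∎
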